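\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}^1_{\alpha,\beta}}
\newcommand{\BY}{\overline{Y}}
\newcommand{\BZ}{\overline{Z}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{assA}{Assumption (A)}

\title{Backward stochastic differential equation driven by a marked point
process: A short proof by means of the last jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two existence and uniqueness theorems of
Confortola, Fuhrman and Jacod for backward stochastic differential equations
driven by a marked point process. When the generator does not depend on the
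unknown, a telescoping sum solves the equation. The weighted $L^1$ norm of
this solution is controlled by its behaviour after the last jump, where the
equation has no jump term. The general case then follows from the contraction
principle. No system of differential equations, approximation of the point
process or martingale representation theorem is needed.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz generator
are usually solved, following Pardoux and Peng \cite{PP}, by combining
martingale representation with a fixed point argument. For a driving marked
point process, this was done in $L^2$ by Confortola and Fuhrman \cite{CF} and
by Bandini \cite{B}, and in $L^p$ for $p>1$ by Confortola \cite{C}.

The $L^1$ theory is due to Confortola, Fuhrman and Jacod \cite{CFJ}, and its
hypotheses are not comparable with those of the $L^p$ theory; see \cite{C}.
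Their proof has several stages. They derive a priori estimates for the
nonlinear equation, and show that it is equivalent to a system of ordinary
differential equations indexed by the possible pasts. When the number of jumps
and the compensator are bounded, they solve this system recursively, with a
further estimate to propagate integrability. Finally they truncate the general
equation and prove that the truncated solutions converge. We know of no other
proof of their results. The recent work of Desmettre and Hornung \cite{DH} on
a related equation also passes through an infinite system.

The proof given here rests on two observations, both about the equation whose
generator is a given process $g$. First, a function of finitely many points is
the sum of its increments when the points are added one at a time, and this
solves the equation explicitly. Second, the norms to be estimated can be
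bounded by expectations which only involve the interval between the last jump
and the horizon $T$. On that interval the equation reads
$Y_t=\xi+\int_t^Tg_s\,dA_s$, so Fubini's theorem gives the estimate. Its
constants are good enough to make the Picard map a contraction for the whole
range of weights in \cite{CFJ}, and for a slightly larger one.

Several ingredients come from earlier work. The weights, and the downward
induction giving uniqueness when the number of jumps is bounded, are those of
\cite{CFJ}. For Poisson functionals, the telescoping sum is the
pseudo-Clark--Ocone formula of Hillairet, Peyrat and R\'eveillac \cite{HPR},
who also use the Poisson case of the density
$e^{A_T-A_t}1_{\{N_T=N_t\}}$ behind our Lemma~\ref{last}; see Blacque-Florentin
and Cont \cite{BC} for a related pathwise identity. Iterating on the drift
rather than on the pair $(Y,Z)$ is an idea found in Liang, Lyons and Qian
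\cite{LLQ}. What we add is the estimate of Lemma~\ref{est}, which assumes no
integrability of the solution, and the resulting proof.

Section~\ref{s2} states the two main theorems of \cite{CFJ}.
Section~\ref{s3} contains the estimate and Section~\ref{s4} the explicit
solution. Both theorems are proved in Section~\ref{s5}.

\section{Main results}\label{s2}

\subsection{The setting}

Fix $T\in(0,\infty)$, a probability space $(\Omega,\F,\PP)$ and a Lusin space
$E$. Let $(S_n,X_n)_{n\ge1}$ be a nonexplosive marked point process. Thus the
$S_n$ form a nondecreasing sequence in $(0,T]\cup\{\infty\}$, strictly
increasing while finite and eventually infinite. The marks $X_n$ lie in $E$,
and equal a fixed point of $E$ when $S_n=\infty$. Put $S_0=0$ and, with
$\varepsilon$ denoting a Dirac mass,
\[
\mu=\sum_{n\ge1:\,S_n\le T}\varepsilon_{(S_n,X_n)},\qquad
N_t=\mu([0,t]\times E).
\]
Let $(\F_t)$ be the filtration generated by $\mu$, and
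$\nu(dt,dx)=dA_t\,\phi_t(dx)$ the compensator of $\mu$. Here $A$ is the
compensator of $N$, $\phi$ is a predictable probability kernel, and
\begin{equation}\label{comp}
\E\int\psi\,d\mu=\E\int\psi\,d\nu
\qquad\text{for every predictable $\psi\ge0$ on }\Omega\times[0,T]\times E.
\end{equation}
We write $\int_s^t$ for $\int_{(s,t]}$. The following is in force throughout.

\begin{assA}
(A$_1$) $A$ is continuous.\quad
(A$_2$) $\PP(S_{n+1}>T\mid\F_{S_n})>0$ a.s.\ for each $n\ge0$.
\end{assA}

By (A$_1$), a c\`adl\`ag process and its left limit are interchangeable in
integrals against $dA$ or $\nu$. We use this without further mention.

\subsection{The BSDE}

The equation is
\begin{equation}\label{bsde}
Y_t+\int_t^T\!\!\int_EZ(s,x)\,\mu(ds,dx)
=\xi+\int_t^T\!\!\int_Ef(s,x,Y_{s-},Z_s)\,\nu(ds,dx),
\end{equation}
where $Z_s=Z(s,\cdot)$ and $\xi$ is a real $\F_T$-measurable variable. The
generator $f(\omega,t,x,y,\zeta)$ is real-valued, with $y\in\R$ and $\zeta$ a
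Borel function on $E$. We assume that $f(t,x,y,Z_t)$ is predictable whenever
$Z$ is, and that, for two constants $L,L'\ge0$,
\begin{equation}\label{lip}
\begin{gathered}
|f(t,x,y,\zeta)-f(t,x,y',\zeta)|\le L'|y-y'|,\\
\int_E|f(t,x,y,\zeta)-f(t,x,y,\zeta')|\,\phi_t(dx)
\le L\int_E|\zeta(x)-\zeta'(x)|\,\phi_t(dx),\\
\int_0^T\!\!\int_E|f(t,x,0,0)|\,\nu(dt,dx)<\infty\quad\text{a.s.}
\end{gathered}
\end{equation}

By a \emph{pair} $(Y,Z)$ we always mean a real adapted c\`adl\`ag process $Y$
and a real predictable function $Z$ on $\Omega\times[0,T]\times E$. A pair is
a \emph{solution} if, almost surely, $\int|Z|\,d\nu<\infty$ and \eqref{bsde}
holds for all $t\in[0,T]$. Uniqueness is meant up to indistinguishability for
$Y$, and up to $\PP(d\omega)\nu(\omega,dt,dx)$-null sets for $Z$. The former
implies the latter, by \eqref{comp} and because the equation forces
$Z(S_n,X_n)=\Delta Y_{S_n}$ on $\{S_n\le T\}$.

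\subsection{Statement of the main results}

The first result deals with a bounded number of points.

\begin{theo}\label{T1}
Assume {\rm(A)}, and that $\PP(S_{M+1}=\infty)=1$ for some integer $M$. Then
\eqref{bsde} has at most one solution. If in addition $A_T$ is bounded and
\[
\E|\xi|+\E\int_0^T\!\!\int_E|f(t,x,0,0)|\,\nu(dt,dx)<\infty,
\]
then a solution exists, and
$\E\int_0^T|Y_t|\,dA_t+\E\int|Z|\,d\nu<\infty$.
\end{theo}

For the general case, given $\alpha>0$ and $\beta\ge0$, set
\[
W_t=e^{\beta A_t}\alpha^{N_t},\qquad
\|H\|=\E\int_0^T\!\!\int_EW_t\,|H(t,x)|\,\nu(dt,dx).
\]
If $H$ does not depend on $x$, then $\|H\|=\E\int_0^TW_t|H_t|\,dA_t$. Each
path of $W$ is bounded away from $0$, so $\|H\|<\infty$ implies
$\int|H|\,d\nu<\infty$ a.s. Let $\LL$ be the set of pairs with
$\|Y\|+\|Z\|<\infty$. We call $(\alpha,\beta)$ \emph{admissible} if
\[
\alpha>L,\qquad \beta>1+L+L'.
\]

\begin{theo}\label{T2}
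Assume {\rm(A)}.

{\rm(a)} If $(\alpha,\beta)$ is admissible and
\begin{equation}\label{int}
\E(W_T|\xi|)+\E\int_0^T\!\!\int_EW_t\,|f(t,x,0,0)|\,\nu(dt,dx)<\infty,
\end{equation}
then \eqref{bsde} has exactly one solution in $\LL$.

{\rm(b)} Suppose that $A_T$ is bounded and that, for some $p>1$,
\[
\E|\xi|^p+\E\Big[\Big(\int_0^T\!\!\int_E|f(t,x,0,0)|\,\nu(dt,dx)\Big)^p\Big]
<\infty.
\]
Then \eqref{int} holds for all $\alpha>0$ and $\beta\ge0$. There is exactly
one solution in the union of the spaces $\LL$ over admissible
$(\alpha,\beta)$, and it lies in $\LL$ for all $\alpha>0$ and $\beta\ge0$.
\end{theo}

These are Theorems 2 and 3 of \cite{CFJ}, except that the latter is stated
under the stronger restriction $\alpha>L$, $\beta>1+\alpha+L'$.

\section{An a priori estimate}\label{s3}

\subsection{Some basic facts}

We use two classical properties of the filtration of a point process; see
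Jacod \cite{J}, or the book \cite{LB}. For each $n\ge0$:
\begin{itemize}
\item[(i)] A predictable process $H$ coincides on $\{S_n<t\le S_{n+1}\}$ with
an $\F_{S_n}\otimes\mathcal B([0,T])$-measurable process $H^n$.
\item[(ii)] If $G_n$ is a regular conditional law of $S_{n+1}$ given
$\F_{S_n}$, then a.s.\ $dA_t=G_n(dt)/G_n([t,\infty])$ on
$\{S_n<t\le S_{n+1}\}$.
\end{itemize}
An atom of $G_n$ in $[0,T]$ would make $A$ jump on $\{S_{n+1}>T\}$, so by (A)
there is a.s.\ no such atom. Hence $a^n_t=-\log G_n((t,\infty])$ is finite,
continuous and nondecreasing on $[0,T]$, and vanishes for $t\le S_n$ (put
$a^n=0$ on the exceptional null set). The function $a^n$ is
$\F_{S_n}$-measurable, and
\begin{equation}\label{haz}
\PP(S_{n+1}>t\mid\F_{S_n})=e^{-a^n_t},\qquad
A_t=\sum_{n\ge0}a^n_{t\wedge S_{n+1}},\qquad t\in[0,T].
\end{equation}
We work with this version of $A$.

\subsection{Reduction to the last jump}

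Let $\sigma=S_{N_T}$ be the last jump time in $[0,T]$, with $\sigma=0$ if
there is no jump.

\begin{lem}\label{last}
For every $n\ge0$, every $\F_{S_n}$-measurable $V$ with values in
$[0,\infty]$, and every predictable process $H\ge0$,
\begin{align}
\E\big(V1_{\{S_n\le T\}}\big)
&=\E\big(e^{A_T-A_\sigma}\,V1_{\{N_T=n\}}\big),\label{l1}\\
\E\int_0^TH_t\,dA_t&=\E\int_\sigma^Te^{A_T-A_t}H_t\,dA_t.\label{l2}
\end{align}
\end{lem}

\begin{proof}
On $\{N_T=n\}=\{S_n\le T<S_{n+1}\}$ we have $A_T-A_\sigma=a^n_T$, and the
conditional probability of this event given $\F_{S_n}$ is
$e^{-a^n_T}1_{\{S_n\le T\}}$. This proves \eqref{l1}.

Take $H^n\ge0$ as in (i). Conditioning on $\F_{S_n}$ and using \eqref{haz},
we get
\[
\E\int_0^TH_t1_{\{S_n<t\le S_{n+1}\}}\,dA_t
=\E\int_0^TH^n_t1_{\{t<S_{n+1}\}}\,da^n_t
=\E\int_0^TH^n_te^{-a^n_t}\,da^n_t.
\]
The last integral is $\F_{S_n}$-measurable, vanishes on $\{S_n>T\}$, and
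equals $\int_\sigma^Te^{A_\sigma-A_t}H_t\,dA_t$ on $\{N_T=n\}$. Taking it as
$V$ in \eqref{l1} and summing over $n$ gives \eqref{l2}.
\end{proof}

For the rest of this section and in the next one, fix $\alpha>0$ and
$\beta>1$. Let $\mathbb B$ be the $L^1$ space of (classes of) predictable
processes $g$ with $\|g\|<\infty$. For $g\in\mathbb B$ we consider
\begin{equation}\label{lin}
Y_t+\int_t^T\!\!\int_EZ(s,x)\,\mu(ds,dx)=\xi+\int_t^Tg_s\,dA_s,
\qquad t\in[0,T].
\end{equation}
The integral against $\mu$ is a finite sum, so it makes sense for every pair.

\begin{lem}\label{est}
If a pair $(Y,Z)$ satisfies \eqref{lin} almost surely, then
\begin{equation}\label{key}
\alpha\,\|Y_-+Z\|+(\beta-1)\,\|Y\|\le\E(W_T|\xi|)+\|g\|.
\end{equation}
\end{lem}

\begin{proof}
Put $R_t=e^{A_T-A_t}W_t$. At a jump time we have
$Y_{S_n}=Y_{S_n-}+Z(S_n,X_n)$ and $W_{S_n}=\alpha W_{S_n-}$. So \eqref{comp}
and \eqref{l1} give
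\[
\alpha\|Y_-+Z\|=\sum_{n\ge1}\E\big(W_{S_n}|Y_{S_n}|1_{\{S_n\le T\}}\big)
\le\E\big(R_\sigma|Y_\sigma|\big),
\]
while \eqref{l2} gives $\|Y\|=\E\int_\sigma^TR_t|Y_t|\,dA_t$ and
$\|g\|=\E\int_\sigma^TR_t|g_t|\,dA_t$. Since $R_T=W_T$, it suffices to show
that, almost surely,
\begin{equation}\label{path}
R_\sigma|Y_\sigma|+(\beta-1)\int_\sigma^TR_t|Y_t|\,dA_t
\le R_T|\xi|+\int_\sigma^TR_s|g_s|\,dA_s.
\end{equation}
There is no jump in $(\sigma,T]$. Thus, for $t\in[\sigma,T]$,
\[
|Y_t|\le|\xi|+\int_t^T|g_s|\,dA_s,\qquad
R_t=R_\sigma e^{(\beta-1)(A_t-A_\sigma)}.
\]
By the second relation, the positive measure
$R_\sigma\varepsilon_\sigma(dt)+(\beta-1)R_t\,dA_t$ on $[\sigma,T]$ gives mass
$R_s$ to $[\sigma,s]$. Integrating the first relation against this measure
and using Fubini's theorem, we obtain \eqref{path}.
\end{proof}

\section{The structure of the solutions}\label{s4}

Let $D_t=((S_k,X_k))_{1\le k\le N_t}$ be the list of the points observed up to
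time $t$. It takes values in the disjoint union of the spaces
$([0,T]\times E)^n$, $n\ge0$, and it generates $\F_t$. The list $D_{t-}$ of
the points strictly before $t$ is a predictable process. We write
$D\oplus(t,x)$ for the list $D$ with $(t,x)$ appended.

\begin{lem}\label{sol}
If $\E(W_T|\xi|)<\infty$ and $g\in\mathbb B$, there is a unique pair
$(Y^g,Z^g)$ satisfying \eqref{lin} almost surely, and it belongs to $\LL$.
\end{lem}

\begin{proof}
We may assume that $\int_0^T|g_s|\,dA_s$ is finite for every $\omega$. Indeed,
with $g^n$ as in (i), the event $B_n=\{\int_0^T|g^n_s|\,da^n_s=\infty\}$ meets
$\{N_T=n\}$ in a null set, so it is null by \eqref{l1}, and we can replace
$g_t$ by $0$ on $B_n\cap\{S_n<t\le S_{n+1}\}$ for each $n$.

The variable $\xi+\int_0^Tg_s\,dA_s$ is $\F_T$-measurable, so it equals
$h(D_T)$ for some real measurable function $h$. Define a pair by
\begin{equation}\label{formula}
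Y_t=h(D_t)-\int_0^tg_s\,dA_s,\qquad
Z(t,x)=h\big(D_{t-}\oplus(t,x)\big)-h(D_{t-}).
\end{equation}
The process $h(D_t)$ is constant between the times $S_n$ and jumps by
$Z(S_n,X_n)$ at $S_n$. Hence $\int_t^T\!\int_EZ\,d\mu=h(D_T)-h(D_t)$, which is
\eqref{lin}. By \eqref{key} and $\|Z\|\le\|Y_-+Z\|+\|Y\|$, the pair lies in
$\LL$.

The difference $(\BY,\BZ)$ of two pairs satisfying \eqref{lin} satisfies it
with $\xi=0$ and $g=0$. Then \eqref{key} gives $\|\BZ\|=0$, so
$\int|\BZ|\,d\mu=0$ a.s.\ by \eqref{comp}, and the equation shows that a.s.\
$\BY$ vanishes identically.
\end{proof}

\section{Proof of the main results}\label{s5}

For a pair $(Y,Z)$ with $\int|Z|\,d\nu<\infty$ a.s., put
\[
F_t(Y,Z)=\int_Ef(t,x,Y_{t-},Z_t)\,\phi_t(dx).
\]
By \eqref{lip}, this integral converges absolutely
$\PP(d\omega)\,dA_t$-almost everywhere; we give it the value $0$ elsewhere.
The process $F(Y,Z)$ is predictable, since $f(t,x,y,Z_t)$ is predictable and
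continuous in $y$. Equation \eqref{bsde} is \eqref{lin} with $g=F(Y,Z)$. For
two such pairs, with difference $(\BY,\BZ)$, we deduce from \eqref{lip} and
$|\BZ|\le|\BY_-|+|\BY_-+\BZ|$ that, almost everywhere,
\begin{equation}\label{Flip}
|F_t(Y,Z)-F_t(Y',Z')|
\le(L+L')|\BY_{t-}|+L\int_E|\BY_{t-}+\BZ(t,x)|\,\phi_t(dx).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) By \eqref{int} we have $F(0,0)\in\mathbb B$, so \eqref{Flip} shows that
$F$ maps $\LL$ into $\mathbb B$. By Lemma~\ref{sol},
$\Gamma(g)=F(Y^g,Z^g)$ defines a map from $\mathbb B$ to itself, and the
solutions of \eqref{bsde} in $\LL$ are exactly the pairs $(Y^g,Z^g)$ with
$\Gamma(g)=g$.

For $g,g'\in\mathbb B$, the pair $(\BY,\BZ)=(Y^g-Y^{g'},Z^g-Z^{g'})$ satisfies
\eqref{lin} with data $0$ and $g-g'$. By \eqref{Flip} and \eqref{key},
\[
\|\Gamma(g)-\Gamma(g')\|\le L\|\BY_-+\BZ\|+(L+L')\|\BY\|
\le\max\Big(\frac L\alpha,\frac{L+L'}{\beta-1}\Big)\,\|g-g'\|.
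\]
The maximum is less than $1$ because $(\alpha,\beta)$ is admissible. So
$\Gamma$ has exactly one fixed point.

(b) Let $A_T\le K$ and $c\ge1$. The positive process
$U_t=c^{N_t}e^{-(c-1)A_t}$ satisfies $dU_t=(c-1)U_{t-}(dN_t-dA_t)$. It is
therefore a local martingale, whence $\E(U_T)\le1$ and
$\E(c^{N_T})\le e^{(c-1)K}$. Consequently, for any $\alpha>0$ and $\beta\ge0$,
the variable $\sup_tW_t\le e^{\beta K}(\alpha\vee1)^{N_T}$ has moments of all
orders, and H\"older's inequality gives \eqref{int}.

Part (a) now provides one solution for each admissible $(\alpha,\beta)$. The
spaces $\LL$ shrink as the parameters grow, so the solutions for
$(\alpha,\beta)$ and $(\alpha',\beta')$ both equal the solution for
$(\alpha\vee\alpha',\beta\vee\beta')$. This common solution lies in every
$\LL$, because admissible parameters can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
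For existence, take $(\alpha,\beta)$ admissible with $\alpha\ge1$. As $A_T$
and $N_T$ are bounded, $W$ lies between $1$ and a constant, and
Theorem~\ref{T2}(a) gives a solution with the stated integrability.

For uniqueness, let $(\BY,\BZ)$ be the difference of two arbitrary solutions,
and let $I_n=[S_n,S_{n+1})\cap[0,T]$. We show by downward induction on $n$
that a.s.\ $\BY=0$ on $I_n$. For $n>M$, the interval is a.s.\ empty. If the
claim holds for $n+1$, then by \eqref{comp}
\[
\E\int_0^T\!\!\int_E1_{\{S_n<t\le S_{n+1}\}}|\BY_{t-}+\BZ(t,x)|\,\nu(dt,dx)
=\E\big(|\BY_{S_{n+1}}|1_{\{S_{n+1}\le T\}}\big)=0.
\]
So the equation and \eqref{Flip} give, almost surely,
$|\BY_t-\BY_s|\le(L+L')\int_s^t|\BY_r|\,dA_r$ for all $s\le t$ in $I_n$. By
Gronwall's lemma, applied forward and backward in time, $\BY$ vanishes on all
of $I_n$ as soon as it vanishes at one point of $I_n$. On $\{N_T=n\}$ we have
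$T\in I_n$ and $\BY_T=0$, hence $\BY_{S_n}=0$ a.s.\ on this event. By
\eqref{l1} with $V=|\BY_{S_n}|1_{\{S_n\le T\}}$, it follows that
$\BY_{S_n}=0$ a.s.\ on the whole of $\{S_n\le T\}$. Therefore $\BY=0$ on $I_n$
almost surely.
\end{proof}

\begin{rema}
It is left open in \cite{CFJ} whether, in the Poisson case, there can be
solutions outside the spaces of Theorem~\ref{T2}(b). Tychonoff's construction
for the heat equation \cite{Ty} adapts to show that there can. Let $E$ be a
singleton, $N$ a standard Poisson process, $\xi=0$ and $f(y,z)=z$. Put
$y_0(t)=e^{-1/(T-t)}$ for $t<T$, $y_0(T)=0$, and $y_{n+1}=y_n-y_n'$. Each
$y_n$ is smooth on $[0,T]$ and vanishes at $T$. The pair $Y_t=y_{N_t}(t)$,
$Z_t=-y'_{N_{t-}}(t)$ has bounded paths and satisfies $dY_t=Z_t(dN_t-dt)$ and
$Y_T=0$. It thus solves \eqref{bsde}, and it differs from the zero solution
since $Y_0=e^{-1/T}$.
\end{rema}

\end{document}
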